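\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nrm}[1]{\left\|#1\right\|}
\newcommand{\fro}[1]{\left\|#1\right\|_F}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear-Size Sketches from Logarithmically Many Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious subspace injection is a random $m\times n$ matrix that preserves squared lengths in expectation and, with good probability, shrinks no vector of a given $k$-dimensional subspace by more than a constant factor. It must have at least $k$ rows, and if it has $m=O(k)$ rows with $m<n$, then it needs $\Omega(\log n)$ random bits. Known explicit constructions meet one of these two bounds at a time. We give an explicit construction that meets both. The matrix also approximates inner products. As a consequence, $(1+\epsilon)$-approximate regression in $d$ variables and $(1+\epsilon)$-approximate rank-$d$ approximation can be carried out with a sketch of $O(d/\epsilon)$ rows, as with a Gaussian matrix, but from only $O(\log n)$ random bits. The main step stacks two short sums of Pauli matrices. The first is injective outside a small exceptional subspace, and the second repairs that subspace.
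\end{abstract}

\section{Introduction}\label{sec:intro}

Many randomized matrix algorithms begin by multiplying their input by a random matrix $S\in\R^{m\times n}$ with $m\ll n$. The matrix $S$, called a sketch, is drawn without looking at the input. What the algorithms need above all is that $S$ does not collapse an unknown subspace $\cU\subseteq\R^n$ of dimension $k$:
\begin{equation}\label{eq:inj}
\nrm{Sx}^2\ge\alpha\nrm{x}^2\qquad\text{for all }x\in\cU .
\end{equation}
Here $\alpha>0$ is a constant, and the scale of $S$ is fixed by the isotropy condition
\begin{equation}\label{eq:iso}
\E\,S^TS=I .
\end{equation}
Following Cama\~no, Epperly, Meyer and Tropp~\cite{CEMT}, we call $S$ an \emph{oblivious subspace injection} if it satisfies~(\ref{eq:iso}) and if, for each fixed $\cU$, inequality~(\ref{eq:inj}) holds with probability close to one. To obtain relative-error guarantees one also needs $S$ to keep orthogonal vectors nearly orthogonal:
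\begin{equation}\label{eq:mom}
\E\,\ip{Sx}{Sy}^2\le\beta\left(\ip{x}{y}^2+\frac{\nrm{x}^2\nrm{y}^2}{k}\right)\qquad\text{for all }x,y\in\R^n .
\end{equation}

A Gaussian matrix with $O(k)$ rows has all three properties. We are interested in how little randomness suffices. A random matrix is \emph{explicit} if a deterministic polynomial-time algorithm computes it from a string of unbiased bits, called the seed. With a seed of $O(\log n)$ bits, the whole sample space can be written down in polynomial time. Hashing with bounded independence achieves this seed length with $O(k^2)$ rows~\cite{NN13}, while the known constructions with $O(k)$ rows use longer seeds. The question is whether $O(k)$ rows and $O(\log n)$ bits can be achieved together.

\subsection{Our results}

We show that they can.

\begin{theorem}\label{thm:main}
For all $1\le k\le n$ there is an explicit random matrix $S\in\R^{m\times n}$ with $m=O(k)$ rows and seed length $O(\log n)$ such that the following hold. First, $S$ satisfies~(\ref{eq:iso}), and it satisfies~(\ref{eq:mom}) with $\beta=432$. Second, for every subspace $\cU\subseteq\R^n$ of dimension at most $k$, with probability at least $.99$,
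\[
\nrm{Sx}^2\ge\frac1{288}\nrm{x}^2\qquad\text{for all }x\in\cU .
\]
Finally, if $x$ has $s$ non-zero entries, then $Sx$ can be computed with $s\,(\log 2k)^{O(1)}+k^{1+o(1)}$ arithmetic operations and hash function evaluations.
\end{theorem}

This derandomizes two basic uses of sketching without changing the order of the sketch size. We write $M^\dagger$ for the pseudoinverse of $M$, and $M_d$ for a best rank-$d$ approximation of $M$.

\begin{theorem}\label{thm:apps}
For all $d\le n$ and $\epsilon\in(0,1)$ there is an explicit random matrix $S$ with $n$ columns, $O(d/\epsilon)$ rows and seed length $O(\log n)$ such that each of the following holds with probability at least $.98$.
\begin{enumerate}
\item For fixed $A\in\R^{n\times d}$ and $B\in\R^{n\times n'}$, the matrix $\tilde X=(SA)^\dagger SB$ satisfies
\[
\fro{A\tilde X-B}^2\le(1+\epsilon)\min_X\fro{AX-B}^2 .
\]
\item For fixed $M\in\R^{n\times n'}$, there is a matrix $\tilde M$ of rank at most $d$, whose rows lie in the row space of $SM$, such that $\fro{M-\tilde M}^2\le(1+\epsilon)\fro{M-M_d}^2$.
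\end{enumerate}
\end{theorem}

In particular, one can list $n^{O(1)}$ sketches in deterministic polynomial time so that every regression problem of the given size is solved to relative error $\epsilon$ by $98\%$ of them.

The construction has two parts. The first reduces the dimension from $n$ to $N=k(\log k)^{O(1)}$ by stacking sparse hash matrices whose seeds come from a matrix sampler. This is a short argument from known tools. The difficulty is in removing the remaining logarithms. A trace moment of order $p$ controls the extreme eigenvalue of a $k\times k$ matrix only up to a factor $k^{1/p}$, so a direct proof needs $p$ of order $\log k$. Even for polylogarithmically many variables, that much independence costs on the order of $\log k\cdot\log\log k$ bits.

The second part avoids such high moments by stacking two independent matrices $S_1$ and $S_2$, each with $O(k)$ rows. For $S_1$ we control moments of order only $\log\log k$. They show that $S_1$ is injective outside an exceptional subspace $\cF$, whose dimension is an arbitrarily small inverse polylogarithmic fraction of $N$. For $S_2$ we need only two estimates, both localized to $\cF$. Because $\cF$ is so small, the matrices in these estimates have inverse polylogarithmic fluctuations. Moments of order $\log k/\log\log k$ then suffice, and they cost $O(\log k)$ bits.

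\subsection{Related work}

Four lines of earlier work bear on our result.
\begin{itemize}
\item
The first is sketching for regression and low-rank approximation, which goes back to Sarl\'os~\cite{Sar06}. Our deduction of Theorem~\ref{thm:apps} from Theorem~\ref{thm:main} is the argument of Drineas, Mahoney, Muthukrishnan and Sarl\'os~\cite[Lemma~1]{DMMS}. They showed that a lower bound on one singular value, together with one approximate matrix product, gives relative error. We also use the randomized Hadamard transform of Ailon and Chazelle~\cite{AC06}.
\item
The second is the construction of sketches from limited randomness. Clarkson and Woodruff~\cite{CW09} obtain $O(k)$ rows from $O(k)$-wise independent signs, that is, from $O(k\log n)$ bits. The Johnson--Lindenstrauss families of Kane, Meka and Nelson~\cite{KMN} give $O(k)$ rows from $O(\log n+k\log k)$ bits. Nelson and Nguyen~\cite{NN13} obtain $O(k^2)$ rows from $O(\log n)$ bits. They also obtain $k(\log k)^{O(1)}$ rows from $O(\log k)$-wise independence, and composing their two constructions takes $O(\log n+\log^2k)$ bits. Chenakkod, Derezi\'nski, Dong and Rudelson~\cite{CDDR} reach $O(k)$ rows with a polylogarithmic number of bits. All of these are subspace embeddings, so they bound $\nrm{Sx}$ from above as well. To our knowledge, no explicit construction with $O(k)$ rows and $O(\log n)$ bits was known, even for the lower bound~(\ref{eq:inj}) alone.
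\item
The third is the algebraic version of the question. The rank extractors of Gabizon and Raz~\cite{GR08} are explicit polynomial-size families of $k\times n$ matrices, most of which are one-to-one on any given $k$-dimensional subspace. They are of Vandermonde type and do not give a constant $\alpha$ in~(\ref{eq:inj}). Theorem~\ref{thm:main} is a well-conditioned counterpart over $\R$.
\item
The fourth supplies our tools. Averaging over a small-bias set of Pauli matrices is an idea of Ambainis and Smith~\cite{AS04}. The link between extractors and samplers is due to Zuckerman~\cite{Zuc97}, and matrix samplers are studied by Xun and Zuckerman~\cite{XZ25}. That lower bounds on singular values require only low moments is a theme of Oliveira~\cite{Oli16}. Using a second, independent map to recover what a first one missed is analogous to the repeated extraction of Wigderson and Zuckerman~\cite{WZ99}.
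\end{itemize}

\subsection{Optimality and scope}

Inequality~(\ref{eq:inj}) forces $m\ge k$. The seed length is optimal too. Suppose that $m<n$, that the seed has $r$ bits, and that~(\ref{eq:inj}) holds with positive probability for every $k$-dimensional $\cU$. If $2^rm<n$, then all $2^r$ matrices share a kernel vector. If $2^r\le k$, then a single $\cU$ contains a kernel vector of each matrix. Both are impossible, so $r\ge\frac12\log_2(nk/m)$. For $m=O(k)$ this is $\frac12\log_2n-O(1)$.

Our guarantee is one-sided. We do not prove a constant upper bound on $\nrm{Sx}/\nrm{x}$ that holds uniformly over $\cU$, and Theorem~\ref{thm:apps} does not need one. Whether an explicit two-sided embedding with the same parameters exists remains open. We have not tried to optimize the constants, which are large.

\subsection{Outline}

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:struct} gives deterministic conditions under which two stacked matrices are injective. Section~\ref{sec:first} reduces the dimension to $k(\log k)^{O(1)}$, and Section~\ref{sec:second} reduces it further to $O(k)$. Section~\ref{sec:final} deduces Theorems~\ref{thm:main} and~\ref{thm:apps}. The Appendix constructs the matrix sampler.

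\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The symbol $\nrm{\cdot}$ denotes the Euclidean norm of a vector or the spectral norm of a matrix, and $\fro{\cdot}$ denotes the Frobenius norm. A \emph{contraction} is a matrix of spectral norm at most one. The conjugate transpose of $X$ is $X^*$, and $\preceq$ is the semidefinite order. The letter $C$ denotes an absolute constant that may change from line to line.

For a random matrix $X$ with at most $N$ rows and columns, and for $q\ge1$, put
\[
\tn{X}_q=\Big(N^{-1}\,\E\tr(XX^*)^{q/2}\Big)^{1/q}.
\]
After padding with zeros, this is the $L^q$ norm for the normalized trace. Thus it is non-decreasing in $q$, it satisfies the triangle and H\"older inequalities, and it does not increase under conditional expectation.

\subsection{Probability background}

Let $\Gamma'$ be a real $m\times2k$ matrix with independent $N(0,1/m)$ entries, where $m\ge 2k$. With probability at least $1-2e^{-u^2/2}$, all its singular values lie within $(\sqrt{2k}+u)/\sqrt m$ of one~\cite{DS01}. An $m\times k$ matrix $\Gamma$ of independent complex Gaussians of variance $1/m$ is the product of $\Gamma'$ with a fixed isometry from $\C^k$ to $\C^{2k}$. Integrating the tail bound therefore gives an absolute integer constant $C_1$ such that
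\begin{equation}\label{eq:gauss}
\E\nrm{\Gamma^*\Gamma-I}^q\le4^{-q}\qquad\text{whenever } m=C_1k \text{ and } 1\le q\le k .
\end{equation}

We also use the matrix Efron--Stein inequality of Paulin, Mackey and Tropp~\cite{PMT}. Let $Y$ be a bounded Hermitian matrix that is a function of independent random variables $\sigma_1,\dots,\sigma_J$. Let $Y^{(j)}$ be obtained by replacing $\sigma_j$ with an independent copy. Then, for every integer $p\ge1$,
\begin{equation}\label{eq:ES}
\tn{Y-\E Y}_{2p}\le\sqrt{2(2p-1)}\;\tn{\Lambda}_p^{1/2},
\qquad
\Lambda=\frac12\sum_{j=1}^J\E\big[(Y-Y^{(j)})^2\mid\sigma_1,\dots,\sigma_J\big].
\end{equation}

\subsection{Pseudorandom tools}

Evaluating a random polynomial over a binary field gives $J$ variables that are $t$-wise independent and uniform on a set of size $b$, where $b$ is a power of two. This takes $O(t\log(Jb))$ bits.

A multiset in $\F_2^r$ is \emph{$\lambda$-biased} if every non-trivial character has average at most $\lambda$ in absolute value over it. Such multisets of size $O(r^2/\lambda^2)$ can be constructed in time polynomial in $r/\lambda$~\cite{AGHP}. By repeating all elements equally often, we may assume that the size is at least $1/\lambda$.

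The next lemma is derived in the Appendix from an extractor of Ben-Aroya and Ta-Shma~\cite{BT12}.

\begin{lemma}[Matrix sampler]\label{lem:sampler}
Let $r,N\ge1$ be integers, let $\theta,\delta\in(0,1)$, and put $a=r+\log_2(2N/\delta)+\log_2^4(4/\theta)$. There is an algorithm, running in time $(a/\theta)^{O(1)}$, that uses $O(a)$ random bits and outputs $w_1,\dots,w_J\in\{0,1\}^r$ with $1/\theta\le J\le(a/\theta)^{O(1)}$. Each $w_j$ is uniformly distributed. Moreover, for every function $f$ from $\{0,1\}^r$ to the $N\times N$ contractions, with probability at least $1-\delta$,
\[
\Big\|\frac1J\sum_{j=1}^Jf(w_j)-\E_wf(w)\Big\|\le\theta ,
\]
where $w$ is uniform on $\{0,1\}^r$.
\end{lemma}

\subsection{Pauli matrices and Pauli sums}\label{sec:pauli}

Let $N=2^\ell$, and index the standard basis of $\C^N$ by $\F_2^\ell$. For $w=(a,b)\in\F_2^{2\ell}$, the Pauli matrix $W_w$ is the signed permutation matrix given by $W_we_x=(-1)^{b\cdot x}e_{x+a}$. The following facts are standard and follow directly from the definition.
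\begin{itemize}
\item The $N^2$ matrices $W_w/\sqrt N$ form an orthonormal basis of $\C^{N\times N}$.
\item $W_w^*=\pm W_w$, and hence $W_w^*MW_w=W_wMW_w^*$ for all $M$.
\item $W_wW_vW_w^*=\chi_v(w)W_v$, where $\chi_v$ is a character of $\F_2^{2\ell}$ that is non-trivial for $v\ne0$. Consequently, $\E_wW_wMW_w^*=(\tr M/N)I$ for uniform $w$.
\end{itemize}

A \emph{phase} is a random variable that is uniform on $\{1,i,-1,-i\}$. Given a list $w_1,\dots,w_J$ and phases $\sigma_1,\dots,\sigma_J$, we define the Pauli sum $G$ and the averaging map $\cT$ by
\begin{equation}\label{eq:G}
G=\frac1{\sqrt J}\sum_{j=1}^J\sigma_jW_{w_j},
\qquad
\cT(M)=\frac1J\sum_{j=1}^JW_{w_j}MW_{w_j}^* .
\end{equation}
The map $\cT$ preserves the trace, the identity and the semidefinite order.

\begin{lemma}\label{lem:low}
Fix the list, and let the phases be $4$-wise independent. For orthogonal projections $P$ and $Q$,
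\[
\E\,G^*PG=\cT(P),\qquad
\E\,G^*PGQG^*PG\preceq\cT(P)\,Q\,\cT(P)+\cT\big(P\,\cT(Q)\,P\big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\E\bar\sigma_a\sigma_b$ is one for $a=b$ and zero otherwise. Next, $\E\bar\sigma_a\sigma_b\bar\sigma_c\sigma_e$ is one if $(a,c)=(b,e)$ or $(a,c)=(e,b)$, and zero otherwise. These two cases give the two terms of the second claim. The tuples with $a=b=c=e$ have been counted twice, and each of them contributes a positive semidefinite matrix.
\end{proof}

\begin{lemma}\label{lem:chaos}
Let the phases be fully independent. Let
\[
X=J^{-s/2}\sum_{j_1,\dots,j_s\in[J]}\sigma_{j_1}^{\pm1}\cdots\sigma_{j_s}^{\pm1}\,M_{j_1\dots j_s},
\]
with any fixed pattern of exponents, where the $M_{j_1\dots j_s}$ are fixed $N\times N$ matrices of norm at most $\tau$. Then $\tn{X}_q\le\tau\,(qs)^{s/2}$ for every even $q$, with the convention $0^0=1$. In particular, $\tn{G}_q\le\sqrt q$.
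\end{lemma}

\begin{proof}
Expand $\tr(XX^*)^{q/2}$ as a sum over sequences of $qs$ indices. Each trace that appears has modulus at most $N\tau^q$. The accompanying product of phases has mean zero unless every index occurs an even number of times. There are at most $(qs)^{qs/2}J^{qs/2}$ such sequences.
\end{proof}

\section{Combining sketches}\label{sec:struct}

We build $S$ from simpler matrices by stacking and by composition. This section contains one lemma for each operation.

\subsection{A structural result for two stacked matrices}

Let $\cU\subseteq\C^N$ be a subspace, let the columns of $U$ be an orthonormal basis of it, and let $Q=UU^*$. Let $S_1$ and $S_2$ be matrices with $N$ columns. The \emph{exceptional subspace} $\cF\subseteq\cU$ of $S_1$ is the span of the vectors $Uz$, where $z$ ranges over the eigenvectors of $U^*S_1^*S_1U$ with eigenvalue less than $1/2$. We ask that $S_2$ satisfy
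\begin{align}
\nrm{S_2f}^2&\ge\tfrac12\nrm{f}^2 &&\text{for all }f\in\cF,\label{eq:c1}\\
\nrm{QS_2^*S_2f}&\le2\nrm{f} &&\text{for all }f\in\cF.\label{eq:c2}
\end{align}
Condition~(\ref{eq:c1}) says that $S_2$ is injective on $\cF$. By itself this is not enough, since $S_2f$ could be cancelled by the image of a very short vector of $\cU$. Condition~(\ref{eq:c2}) rules that out. It is much weaker than a bound on the norm of $S_2$ over all of $\cU$, which we would not be able to prove.

\begin{lemma}\label{lem:struct}
If~(\ref{eq:c1}) and~(\ref{eq:c2}) hold, then $\nrm{S_1x}^2+\nrm{S_2x}^2\ge\nrm{x}^2/36$ for all $x\in\cU$.
\end{lemma}

\begin{proof}
Write $x=f+v$, with $f\in\cF$ and with $v\in\cU$ orthogonal to $\cF$. Since $\cF$ is a spectral subspace, $\nrm{S_1x}^2\ge\nrm{v}^2/2$. By~(\ref{eq:c2}),
\[
\nrm{S_2f}\nrm{S_2x}\ge|\ip{S_2f}{S_2x}|\ge\nrm{S_2f}^2-|\ip{QS_2^*S_2f}{v}|\ge\nrm{S_2f}^2-2\nrm{f}\nrm{v}.
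\]
If $f\ne0$, we divide by $\nrm{S_2f}$ and apply~(\ref{eq:c1}) to get $\nrm{S_2x}\ge\nrm{f}/\sqrt2-2\sqrt2\nrm{v}$. This also holds for $f=0$. Hence
\[
\nrm{f}\le\sqrt2\nrm{S_2x}+4\nrm{v}\le\sqrt2\nrm{S_2x}+4\sqrt2\nrm{S_1x}.
\]
By Cauchy--Schwarz, $\nrm{f}^2\le34(\nrm{S_1x}^2+\nrm{S_2x}^2)$. Adding $\nrm{v}^2\le2\nrm{S_1x}^2$ proves the lemma.
\end{proof}

\subsection{Composition}

The integer $k$ is fixed from now on. Call a real random matrix \emph{$\beta$-regular} if it satisfies~(\ref{eq:iso}) and~(\ref{eq:mom}).

\begin{lemma}\label{lem:comp}
If $S$ is $\beta$-regular, $S'$ is $\beta'$-regular, and the two are independent, then $S'S$ is $3\beta\beta'$-regular.
\end{lemma}

\begin{proof}
Isotropy follows by conditioning on $S$. Let $x$ and $y$ be unit vectors. By~(\ref{eq:mom}), both $\E\nrm{Sx}^4$ and $\E\nrm{Sy}^4$ are at most $2\beta$, and so $\E\nrm{Sx}^2\nrm{Sy}^2\le2\beta$. Conditioning on $S$ again gives
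\[
\E\ip{S'Sx}{S'Sy}^2\le\beta'\Big(\beta\ip{x}{y}^2+\frac\beta k+\frac{2\beta}k\Big).\qedhere
\]
\end{proof}

\section{Reducing the dimension to $k(\log k)^{O(1)}$}\label{sec:first}

\subsection{The algorithm and its guarantee}

Let $b$ be a power of two. A $b\times n$ \emph{CountSketch} matrix $K$~\cite{CCF} is defined by $Ke_i=s_ie_{h(i)}$. Here the values $h(i)\in[b]$ are uniform and pairwise independent, the signs $s_i$ are uniform and $4$-wise independent, and the signs are independent of $h$. Its seed has $O(\log(nb))$ bits.

\begin{framed}
\noindent\textbf{Algorithm 1.}\quad\textbf{Input:} integers $2\le k\le n$.\quad\textbf{Output:} a matrix $S_0$ with $n$ columns.
\begin{enumerate}
\item Let $n_1$ be the least power of two with $n_1\ge4000k(k+1)$. Draw an $n_1\times n$ CountSketch matrix $K$.
\item Let $b$ be the least power of two with $b\ge k+1$. Write $K_w$ for the $b\times n_1$ CountSketch matrix with seed $w\in\{0,1\}^r$, where $r=O(\log k)$.
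\item Independently of $K$, draw $w_1,\dots,w_J$ from the sampler of Lemma~\ref{lem:sampler}, with matrix dimension $k$, accuracy $1/8$ and failure probability $.001$.
\item Let $K'$ be the vertical stack of $K_{w_1},\dots,K_{w_J}$, divided by $\sqrt J$. Return $S_0=K'K$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:first}
Algorithm~1 uses $O(\log n)$ random bits. Its output has $k(\log 2k)^{O(1)}$ rows and is $12$-regular. For every $k$-dimensional subspace of $\R^n$, it satisfies~(\ref{eq:inj}) with $\alpha=1/4$ with probability at least $.998$.
\end{theorem}

\subsection{Second moments of CountSketch}

The following computation is standard; compare~\cite{NN13}.

\begin{lemma}\label{lem:cs}
A $b\times n$ CountSketch matrix $K$ with $b\ge k$ is $2$-regular. If $U\in\R^{n\times k}$ has orthonormal columns and $Z=U^TK^TKU$, then $\E(Z-I)^2\preceq\frac{k+1}{b}I$.
\end{lemma}

\begin{proof}
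We have $\ip{Kx}{Ky}-\ip xy=\sum_{i\ne j}1[h(i)=h(j)]\,s_is_jx_iy_j$. This has mean zero, and its variance is
\[
\frac1b\sum_{i\ne j}\big(x_i^2y_j^2+x_iy_ix_jy_j\big)\le\frac2b\nrm{x}^2\nrm{y}^2 .
\]
This proves the first claim. Let $u_1^T,\dots,u_n^T$ be the rows of $U$. The same expansion gives
\[
\E(Z-I)^2=\frac1b\sum_{i\ne j}\Big(\nrm{u_j}^2u_iu_i^T+\ip{u_i}{u_j}u_iu_j^T\Big).
\]
The omitted terms with $i=j$ are positive semidefinite, and the sum over all $i,j$ equals $kI+I$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:first}}

The sampler uses $O(\log k)$ bits and has $J=(\log2k)^{O(1)}$. This gives the seed length and the number of rows. Each $w_j$ is uniform, so each $K_{w_j}$ is $2$-regular. By convexity of the square, $K'$ is $2$-regular as well. Lemma~\ref{lem:comp} now shows that $S_0$ is $12$-regular.

Let $U$ be an orthonormal basis of the subspace. By Lemma~\ref{lem:cs},
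\[
\E\fro{U^TK^TKU-I}^2\le k(k+1)/n_1\le1/4000 .
\]
By Markov's inequality, $K$ satisfies~(\ref{eq:inj}) with $\alpha=1/2$ with probability at least $.999$.

Fix such a $K$. Let $U'$ be an orthonormal basis of the range of $KU$, and put $Z_w=U'^TK_w^TK_wU'$. Then $\E Z_w=I$, and $\E Z_w^2\preceq2I$ by Lemma~\ref{lem:cs}. Let $\tilde Z_w$ be obtained from $Z_w$ by replacing each eigenvalue $z$ with $\min(z,2)$. Since $\min(z,2)\ge z-z^2/8$, we have $\E\tilde Z_w\succeq\frac34I$. We apply Lemma~\ref{lem:sampler} to $f(w)=\tilde Z_w/2$. With probability at least $.999$,
\[
U'^TK'^TK'U'=\frac1J\sum_jZ_{w_j}\succeq\frac1J\sum_j\tilde Z_{w_j}\succeq\frac12I .
\]
The two factors $1/2$ multiply to give the theorem.\qed

\section{Reducing the dimension to $O(k)$}\label{sec:second}

\subsection{The algorithm and its guarantee}

Fix a constant $C_0\ge1$. Throughout this section, $k$ is sufficiently large in terms of $C_0$, and
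\[
N=2^\ell,\qquad m=C_1k,\qquad m\le N\le k\,\ell^{C_0},
\]
where $C_1$ is the constant of~(\ref{eq:gauss}). In particular, $\ell=\Theta(\log k)$. Put $\rho=N/m$ and $R=N/k$, so that $1\le\rho\le R\le\ell^{C_0}$. Let $\Pi$ consist of the first $m$ rows of the $N\times N$ identity, and let $P=\Pi^T\Pi$. The remaining parameters are
\begin{equation}\label{eq:params}
\theta=\ell^{-4C_0-8},\qquad
p_1=\Big\lceil\log_4\frac{2000}\theta\Big\rceil,\qquad
\lambda=\frac12\big(64R^3(2p_1)^6\big)^{-p_1},\qquad
p_2=\Big\lceil\frac{\ell}{\log_2\ell}\Big\rceil .
\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 2.}\quad\textbf{Input:} $k$ and $N$ as above.\quad\textbf{Output:} a real $4m\times N$ matrix.

\smallskip\noindent All the draws below use independent seeds.
\begin{enumerate}
\item Form the Pauli sum $G_1$ of~(\ref{eq:G}) from a $\lambda$-biased multiset in $\F_2^{2\ell}$ of size at least $1/\lambda$, with $4p_1$-wise independent phases. Put $S_1=\sqrt\rho\,\Pi G_1$.
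\item Draw a list in $\F_2^{2\ell}$ from the sampler of Lemma~\ref{lem:sampler}, with matrix dimension $N$, accuracy $\theta$ and failure probability $1/(8000N^{12})$. Form the Pauli sum $G_2$ from this list, with $8p_2$-wise independent phases. Put $S_2=\sqrt\rho\,\Pi G_2$.
\item Let $T$ be the vertical stack of the real and imaginary parts of $S_1$ and $S_2$, divided by $\sqrt2$.
\item Let $H$ be the normalized $N\times N$ Walsh--Hadamard matrix. Draw diagonal matrices $D_1,D_2,D_3$, each with $4$-wise independent uniform signs. Put $V=D_3HD_2HD_1$.
\item Return $TV$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:second}
Algorithm~2 uses $O(\log k)$ random bits, and its output is $12$-regular. For every $k$-dimensional subspace of $\R^N$, the output satisfies~(\ref{eq:inj}) with $\alpha=1/72$ with probability at least $.997$. It can be applied to a vector with $k^{1+o(1)}$ operations.
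\end{theorem}

\subsection{Regularity from the randomized Hadamard transform}

A Pauli sum with few terms does not by itself give the factor $1/k$ in~(\ref{eq:mom}). The rotation $V$ supplies it.

\begin{lemma}\label{lem:reg}
The matrix $TV$ is $12$-regular.
\end{lemma}

\begin{proof}
Fix $T$, and write $Z=T^TT=Z_d+Z_o$, where $Z_d$ is the diagonal part. Every entry of $H$ has square $1/N$. Hence $HZ_dH=(\tr Z/N)I+Z_o'$, where $Z_o'$ has zero diagonal and $\fro{Z_o'}\le\fro{Z_d}$.

Let $x$ and $y$ be unit vectors. Put $x'=HD_1x$ and $x''=HD_2x'$, and define $y'$ and $y''$ in the same way. Then
\begin{equation}\label{eq:three}
\ip{TVx}{TVy}=\frac{\tr Z}N\ip xy+x'^TD_2Z_o'D_2y'+x''^TD_3Z_oD_3y'' .
\end{equation}
Let $B$ be symmetric with zero diagonal, and let $D$ be a diagonal matrix of $4$-wise independent signs. For fixed $u$ and $v$, the form $u^TDBDv$ has mean zero and second moment
\[
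\sum_{i,j}B_{ij}^2(u_i^2v_j^2+u_iv_iu_jv_j)\le2\sum_{i,j}B_{ij}^2u_i^2v_j^2 .
\]
Each coordinate of $x',y',x'',y''$ has fourth moment at most $3/N^2$. So the last two terms of~(\ref{eq:three}) have second moments at most $6\fro{Z_o'}^2/N^2$ and $6\fro{Z_o}^2/N^2$. They have mean zero, and they are uncorrelated because the last one has mean zero given $D_1$ and $D_2$. Therefore
\begin{equation}\label{eq:overV}
\E_VV^TZV=\frac{\tr Z}NI,\qquad
\E_V\ip{TVx}{TVy}^2\le\Big(\frac{\tr Z}N\Big)^2\ip xy^2+\frac{6\fro{Z}^2}{N^2}.
\end{equation}

It remains to average over $T$. We have $Z=\frac12\operatorname{Re}(S_1^*S_1+S_2^*S_2)$. For $i=1,2$ and for any fixed list, Lemma~\ref{lem:low} with $Q=I$ gives
\[
\E\tr S_i^*S_i=\rho m=N,\qquad
\E\fro{S_i^*S_i}^2\le\rho^2\big(\tr\cT(P)^2+\tr\cT(P)\big)\le\frac{2N^2}m .
\]
Thus $\E\tr Z=N$ and $\E\fro{Z}^2\le2N^2/m$. Since $Z$ has rank at most $4m$, we also get $\E(\tr Z)^2\le4m\,\E\fro{Z}^2\le8N^2$. Substituting these bounds into~(\ref{eq:overV}) and using $m\ge k$ proves the lemma.
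\end{proof}

\subsection{The exceptional subspace is small}

In this subsection and the next, $\cU\subseteq\C^N$ is a fixed $k$-dimensional subspace, and $U$ and $Q$ are as in Section~\ref{sec:struct}.

\begin{lemma}\label{lem:small}
With probability at least $.999$, the exceptional subspace of $S_1$ has dimension at most $\theta N$.
\end{lemma}

\begin{proof}
Write $p=p_1$, and let $w_1,\dots,w_J$ be the $\lambda$-biased multiset, so that $J\ge1/\lambda$. For a random matrix $G$, put $\mu_t(G)=\E\tr(QG^*PG)^t$. We compare $G_1$ with two Gaussian matrices. The matrix $G'$ is obtained from $G_1$ by replacing the phases with independent standard complex Gaussians $g_j$. The matrix $G''$ is defined like $G'$, but with the list of all $N^2$ elements of $\F_2^{2\ell}$. Fix $1\le t\le2p$.

\emph{Comparing $G_1$ with $G'$.} Expanding the product gives
\[
\mu_t(G_1)=J^{-t}\sum_{a,b\in[J]^t}\E\Big[\prod_{i=1}^t\bar\sigma_{a_i}\sigma_{b_i}\Big]\,\tr\prod_{i=1}^tQW_{w_{a_i}}^*PW_{w_{b_i}} ,
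\]
and $\mu_t(G')$ is given by the same formula with $g$ in place of $\sigma$. Every trace here has modulus at most $N$. At most $4p$ phases occur in a term, so we may treat them as independent. By Wick's formula, the Gaussian coefficient is the number of permutations $\pi$ of $[t]$ with $b_i=a_{\pi(i)}$ for all $i$. The phase coefficient is one if every index has the same multiplicity modulo $4$ in $a$ and in $b$, and is zero otherwise.

If the entries of $a$ are distinct, the two coefficients agree. Suppose that they are not distinct and that one of the coefficients is non-zero. Then every index occurs an even number of times in $(a,b)$, and some index occurs at least four times. So there are at most $t-1$ distinct indices. There are at most $J^{t-1}t^{2t}$ such pairs $(a,b)$, and both coefficients lie in $[0,t!]$. Hence
\[
|\mu_t(G_1)-\mu_t(G')|\le t^{3t}N/J\le t^{3t}\lambda N .
\]

\emph{Comparing $G'$ with $G''$.} Wick's formula gives
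\[
\mu_t(G')=\sum_\pi\E\tr\prod_{i=1}^tQW_{v_i}^*PW_{v_{\pi(i)}} ,
\]
where $v_1,\dots,v_t$ are drawn independently from the $\lambda$-biased multiset. The same formula with uniform $v_i\in\F_2^{2\ell}$ gives $\mu_t(G'')$. We change the distribution of one variable $v=v_i$ at a time. This variable occurs exactly twice. With the others fixed, the trace has the form $\tr(AW_vBW_v^*)$ for contractions $A$ and $B$. Expanding $B$ in the Pauli basis gives
\[
\tr(AW_vBW_v^*)=\sum_u\chi_u(v)\,\frac{\tr(W_u^*B)\,\tr(AW_u)}N .
\]
By Cauchy--Schwarz and Parseval, the moduli of these coefficients sum to at most $\fro{A}\fro{B}\le N$. So each change of distribution costs at most $\lambda N$, and
\[
|\mu_t(G')-\mu_t(G'')|\le t\cdot t!\,\lambda N\le t^{3t}\lambda N .
\]

\emph{Counting small eigenvalues.} The normalized Pauli matrices form an orthonormal basis, so $G''$ has independent complex Gaussian entries of variance $1/N$. Hence $\sqrt\rho\,\Pi G''U$ is distributed like the matrix $\Gamma$ of~(\ref{eq:gauss}). Put $Z=U^*S_1^*S_1U$, so that $\E\tr Z^t=\rho^t\mu_t(G_1)$. We have $2p\le k$ because $k$ is large. The binomial theorem, the two comparisons, (\ref{eq:gauss}) and the choice of $\lambda$ now give
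\[
\E\tr(Z-I)^{2p}\le k\,16^{-p}+4^p\rho^{2p}\cdot2(2p)^{6p}\lambda N\le2k\,16^{-p}.
\]
Each eigenvalue of $Z$ below $1/2$ contributes more than $4^{-p}$ to this trace. Therefore $\E\dim\cF\le2k\,4^{-p}\le\theta N/1000$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Satisfying conditions~(\ref{eq:c1}) and~(\ref{eq:c2})}

\begin{lemma}\label{lem:repair}
Let $\cF\subseteq\cU$ be a fixed subspace of dimension at most $\theta N$. With probability at least $.998$, the matrix $S_2$ satisfies~(\ref{eq:c1}) and~(\ref{eq:c2}).
\end{lemma}

\begin{proof}
We may assume $\cF\ne\{0\}$. Write $p=p_2$ and $G=G_2$, let $w_1,\dots,w_J$ be the sampled list, and let the columns of $F$ be an orthonormal basis of $\cF$. Define
\[
Y_1=F^*G^*PGF,\qquad Y_2=F^*G^*PGQG^*PGF .
\]
Conditions~(\ref{eq:c1}) and~(\ref{eq:c2}) say exactly that $\rho Y_1\succeq\frac12I$ and $\rho^2Y_2\preceq4I$.

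Each $Y\in\{Y_1,Y_2\}$ is a product of fixed contractions and of $t\le4$ factors equal to $G$ or $G^*$. For $i\in[t]$, let $A_i$ be the part of the product to the left of the $i$-th such factor, and let $B_i$ be the part to its right. Then $A_i$ contains $i-1$ random factors, and $B_iB_i^*$ contains $2(t-i)\le6$ of them. Note that $B_i$ ends with the factor $F$.

\emph{Fixing a good list.} Let $\mathcal M$ be the set of all matrices obtained from some $B_iB_i^*$, for either choice of $Y$, by replacing each factor $G$ with an arbitrary Pauli matrix and each factor $G^*$ with the adjoint of an arbitrary Pauli matrix. Different factors may receive different Pauli matrices. The set $\mathcal M$ does not depend on the list, and it has at most $6N^{12}$ elements. We apply Lemma~\ref{lem:sampler} to $f(w)=W_wMW_w^*$ for each $M\in\mathcal M\cup\{P,Q\}$. By a union bound, with probability at least $.999$ we have $\nrm{\cT(M)-(\tr M/N)I}\le\theta$ for all these $M$.

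Every $M\in\mathcal M$ is a contraction of rank at most $\theta N$, so $|\tr M|\le\theta N$. Also, $\tr Q\le\tr P=N/\rho$ and $\theta\le1/(4\rho)$. Hence
\begin{equation}\label{eq:good}
\nrm{\cT(M)}\le2\theta\quad(M\in\mathcal M),\qquad
\frac3{4\rho}I\preceq\cT(P)\preceq\frac5{4\rho}I,\qquad
\cT(Q)\preceq\frac5{4\rho}I .
\end{equation}
Fix a list satisfying~(\ref{eq:good}). From here on, only the phases are random.

\emph{The means.} Lemma~\ref{lem:low} and~(\ref{eq:good}) give
\begin{equation}\label{eq:means}
\rho\,\E Y_1\succeq\tfrac34I,\qquad\rho^2\,\E Y_2\preceq\tfrac{25}8I .
\end{equation}

\emph{The fluctuations.} We claim that, for $Y\in\{Y_1,Y_2\}$,
\begin{equation}\label{eq:fluct}
\tn{Y-\E Y}_{2p}\le Cp^2\sqrt\theta .
\end{equation}
The quantity $\tr(Y-\E Y)^{2p}$ is a polynomial of degree at most $8p$ in the phases and their conjugates. So we may assume that the phases are fully independent, and use~(\ref{eq:ES}).

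Resampling $\sigma_j$ replaces $G$ with $G+\Delta_j$, where $\Delta_j=(\sigma_j'-\sigma_j)W_{w_j}/\sqrt J$. Thus $Y^{(j)}-Y=\sum_{L}X_{j,L}$, where $L$ ranges over the non-empty subsets of $[t]$. Here $X_{j,L}$ is the product defining $Y$, with $\Delta_j$ or $\Delta_j^*$ substituted at the positions in $L$. There are at most $15$ such subsets, and $Y^{(j)}-Y$ is Hermitian. Hence
\[
(Y-Y^{(j)})^2\preceq15\sum_LX_{j,L}X_{j,L}^* .
\]

Suppose first that $L=\{i\}$. Since $|\sigma_j'-\sigma_j|\le2$ and $W_w^*=\pm W_w$,
\[
\sum_{j=1}^JX_{j,L}X_{j,L}^*\preceq4A_i\,\cT(B_iB_i^*)\,A_i^* .
\]
Expand the random factors of $B_iB_i^*$ and use the linearity of $\cT$. This writes $\cT(B_iB_i^*)$ in the form of Lemma~\ref{lem:chaos}, with $s=2(t-i)$ and with coefficients $\cT(M)$ for $M\in\mathcal M$. By~(\ref{eq:good}), we may take $\tau=2\theta$. The product $A_i\cT(B_iB_i^*)A_i^*$ has at most seven random factors, namely this one and $2(i-1)$ copies of $G$ or $G^*$. H\"older's inequality, with exponent $8p$ for each of them, gives
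\[
\tn{A_i\,\cT(B_iB_i^*)\,A_i^*}_p\le(8p)^{i-1}\cdot2\theta\,(48p)^{t-i}\le Cp^3\theta .
\]

Suppose next that $|L|\ge2$. We have $\nrm{\Delta_j}\le2/\sqrt J\le1$, and $X_{j,L}X_{j,L}^*$ contains at most four copies of $G$ or $G^*$. So H\"older's inequality gives $\tn{X_{j,L}X_{j,L}^*}_p\le16J^{-2}(8p)^2$. Since $J\ge1/\theta$, the sum over $j$ is at most $Cp^2\theta$.

Together, the two cases show that $\tn{\Lambda}_p\le Cp^3\theta$ in~(\ref{eq:ES}). This proves~(\ref{eq:fluct}).

\emph{Conclusion.} We have $\rho\le\ell^{C_0}$ and $p\le\ell$. So the choice of $\theta$ gives $4C\rho^2p^2\sqrt\theta\le1/\ell$ for large $k$. By Markov's inequality and the choice of $p_2$,
\[
\Pr\Big[\nrm{Y-\E Y}>\frac1{4\rho^2}\Big]\le N\big(4C\rho^2p^2\sqrt\theta\big)^{2p}\le N\ell^{-2p}\le\frac1N .
\]
Outside these events for $Y_1$ and $Y_2$, (\ref{eq:means}) gives $\rho Y_1\succeq\frac12I$ and $\rho^2Y_2\preceq4I$. The total failure probability is at most $.001+2/N\le.002$.
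\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:second}}

Regularity is Lemma~\ref{lem:reg}. For injectivity, condition on the orthogonal matrix $V$, and let $\cU$ be the complex span of the image of the given subspace under $V$. By Lemma~\ref{lem:small}, the exceptional subspace of $S_1$ has dimension at most $\theta N$ with probability at least $.999$. This subspace is determined by $V$ and $S_1$, which are independent of $S_2$. So Lemma~\ref{lem:repair} applies to it. By Lemma~\ref{lem:struct}, with probability at least $.997$, every real $x\in\cU$ satisfies
\[
\nrm{Tx}^2=\tfrac12\big(\nrm{S_1x}^2+\nrm{S_2x}^2\big)\ge\nrm{x}^2/72 .
\]

We now count random bits, allowing the constants to depend on $C_0$. By~(\ref{eq:params}), $p_1=O(\log\ell)$ and $\log(1/\lambda)=O(\log^2\ell)$. So the first list has $2^{O(\log^2\ell)}$ elements, and its phases take $O(\log^3\ell)$ bits. The sampler takes $O(\ell)$ bits and outputs $\ell^{O(1)}$ elements. The phases of $G_2$ therefore take $O(p_2\log\ell)=O(\ell)$ bits. The three sign matrices take $O(\ell)$ bits. The total is $O(\ell)=O(\log k)$.

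Finally, applying $V$ takes $O(N\log N)$ operations, and applying a Pauli sum takes $O(N)$ operations per term. Both lists have $k^{o(1)}$ terms, and $N=k^{1+o(1)}$.\qed

\section{Proofs of the main theorems}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}

By enlarging $\cU$, we may assume that it has dimension exactly $k$. If $k$ is below a fixed constant, we output the CountSketch matrix $K$ from the first step of Algorithm~1. It has $O(k^2)=O(k)$ rows, and the analysis in Section~\ref{sec:first} gives all the claims.

Otherwise, we run Algorithm~1 and pad $S_0$ with zero rows. We pad until the number of rows $N$ is the least possible power of two that is at least $C_1k$. Then $N\le k(\log_2N)^{C_0}$ for an absolute constant $C_0$. We run Algorithm~2 with a fresh seed and output $S=TVS_0$.

This matrix has $4C_1k$ rows and seed length $O(\log n)$. It is $432$-regular by Lemma~\ref{lem:comp}. We apply Theorem~\ref{thm:first} to $\cU$, and then Theorem~\ref{thm:second} to $S_0\cU$. This gives~(\ref{eq:inj}) with $\alpha=\frac14\cdot\frac1{72}=\frac1{288}$, with probability at least $.995$. Each column of $S_0$ has $(\log2k)^{O(1)}$ non-zero entries. Together with Theorem~\ref{thm:second}, this gives the running time.\qed

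\subsection{Proof of Theorem~\ref{thm:apps}}

Let $k=\lceil100\cdot432\cdot288^2\,d/\epsilon\rceil$. If $k>n$, take $S=I$. Otherwise, take $S$ from Theorem~\ref{thm:main}.

For the first claim we follow~\cite[Lemma~1]{DMMS}. Let $U$ be an orthonormal basis of the column space of $A$, and let $B^\perp=B-UU^TB$. The optimal value is $\fro{B^\perp}^2$. Every column of $U$ is orthogonal to every column of $B^\perp$, so~(\ref{eq:mom}) gives
\[
\E\fro{U^TS^TSB^\perp}^2\le\frac{432\,d}k\fro{B^\perp}^2 .
\]
By Markov's inequality and Theorem~\ref{thm:main}, with probability at least $.98$ we have both
\[
U^TS^TSU\succeq\frac1{288}I
\qquad\text{and}\qquad
\fro{U^TS^TSB^\perp}^2\le\frac\epsilon{288^2}\fro{B^\perp}^2 .
\]
Write $A\tilde X=UU^TB+UZ$. The normal equations of the sketched problem give $U^TS^TSUZ=U^TS^TSB^\perp$, and so $\fro{Z}^2\le\epsilon\fro{B^\perp}^2$. Since $\fro{A\tilde X-B}^2=\fro{Z}^2+\fro{B^\perp}^2$, the first claim follows.

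For the second claim we use the standard reduction to regression~\cite{Sar06,CW09}. Apply the first claim with $B=M$, and with $A$ the matrix of the top $d$ left singular vectors of $M$. The optimal value is then $\fro{M-M_d}^2$. The matrix $\tilde M=A(SA)^\dagger SM$ has rank at most $d$, and its rows lie in the row space of $SM$.\qed

\section{Appendix}

\subsection{A quantum-proof extractor}

Let $X$ be a random string, and attach a density matrix $\psi_x$ to each value $x$ of $X$. The \emph{guessing probability} of $X$ is the maximum of $\sum_x\Pr[X=x]\tr(M_x\psi_x)$ over positive semidefinite matrices $M_x$ that sum to $I$. We use the following case of the high-entropy extractor of Ben-Aroya and Ta-Shma~\cite{BT12}.

\begin{theorem}[\cite{BT12}]\label{thm:ext}
For every sufficiently large $u$ and every $\eta\ge2^{-u^{1/4}}$ there is a polynomial-time computable function $\mathrm{Ext}:\{0,1\}^u\times[J]\to\{0,1\}^{u'}$, with $\log J=O(\log(u/\eta))$ and $u'=\Omega(u)$, that has the following property. If $X\in\{0,1\}^u$ has guessing probability at most $2^{-3u/4}$, and $j\in[J]$ is uniform and independent of $X$, then
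\[
\frac12\Big\|\E\big[e_{\mathrm{Ext}(X,j)}e_{\mathrm{Ext}(X,j)}^*\otimes\psi_X\big]-2^{-u'}I\otimes\E\psi_X\Big\|_1\le\eta ,
\]
where $\nrm{\cdot}_1$ is the trace norm.
\end{theorem}

The extractor of~\cite{BT12} is in fact strong, but we do not need this. Discarding output bits preserves the stated property.

\subsection{The proof of Lemma~\ref{lem:sampler}}

The argument is the matrix form of the passage from extractors to samplers in~\cite{Zuc97}. Let $\eta=\theta/4$, and let $u$ be the ceiling of a sufficiently large constant multiple of $a$. Then $\eta\ge2^{-u^{1/4}}$, $u\ge4\log_2(2N/\delta)$ and $u'\ge r$. We truncate the output of $\mathrm{Ext}$ to $r$ bits.

The sampler draws uniform strings $x\in\{0,1\}^u$ and $y\in\{0,1\}^r$, and it outputs $w_j=\mathrm{Ext}(x,j)\oplus y$ for all $j\in[J]$. If $J<1/\theta$, it repeats the whole list until there are at least $1/\theta$ entries, which does not change any average. Each $w_j$ is uniform because of $y$. The bounds on the seed length, on $J$ and on the running time follow from Theorem~\ref{thm:ext}.

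Fix $y$, and define the Hermitian $2N\times2N$ matrices
\[
g(w)=\begin{pmatrix}0&f(w\oplus y)-\E f\\ \big(f(w\oplus y)-\E f\big)^*&0\end{pmatrix}.
\]
They have norm at most $2$, and their average over $w$ is zero. The error of the sampler equals the largest eigenvalue of $\E_j\,g(\mathrm{Ext}(x,j))$. Let $\mathcal B$ be the set of strings $x$ for which this eigenvalue exceeds $\theta$, and suppose that $|\mathcal B|>\delta2^u$.

For $x\in\mathcal B$, let $\psi_x$ be the rank-one projection onto a corresponding eigenvector. Let $X$ be uniform on $\mathcal B$. Its guessing probability is at most
\[
\frac{\tr I}{|\mathcal B|}\le\frac{2N}{\delta2^u}\le2^{-3u/4},
\]
so Theorem~\ref{thm:ext} applies. Now take the trace of $\sum_we_we_w^*\otimes g(w)$, a matrix of norm at most $2$, against the two states in that theorem. The first trace exceeds $\theta$, and the second is zero. Their difference is at most $2\cdot2\eta=\theta$, which is a contradiction. Hence $|\mathcal B|\le\delta2^u$.\qed

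\end{document}
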